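\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\newcommand{\ab}{\mathrm{ab}}

\title[Values of noncommutative polynomials]{On the values of a noncommutative polynomial on an infinite-dimensional vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a vector space of countably infinite dimension over an algebraically closed field, and let $f$ be a nonconstant noncommutative polynomial. Suppose that $f$ is not composite, that is, not of the form $p(g)$ with $p$ univariate of degree at least two. We prove that every non-algebraic endomorphism of $V$ whose spectrum avoids an explicit finite set is a value of $f$. No composite polynomial has this property. The finite set is empty if every $f-\lambda$ has an irreducible factor of multiplicity one. In that case, and in characteristic zero, $f$ is surjective on $\End(V)$ modulo the operators of finite rank. We also give two criteria for surjectivity on $\End(V)$ itself.
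\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Describing the set of values of a noncommutative polynomial on an algebra is an old problem, which for matrix algebras goes back to Kaplansky \cite{KMRY}. We consider it for the algebra $\End(V)$ of an infinite-dimensional vector space. The corresponding question for groups has a complete answer. By work of Lyndon \cite{Lyndon} and of Dougherty and Mycielski \cite{DM}, a word is surjective on an infinite symmetric group exactly when it is not a proper power.

Much less is known about $\End(V)$. Vitas \cite{Vitas} proves that every nonzero multilinear polynomial is surjective on it. Bre\v sar \cite[Example 3.16]{Bresar} observes that $x^2$ is not. For general polynomials the available theorems are of Waring type: they express an operator as a sum or linear combination of boundedly many values \cite{Bresar,BV}. In characteristic zero, Makar-Limanov's algebraically closed skew field \cite{ML} shows that scalar operators are values, and Yan, Shen and Yang \cite{YSY} have recently found matrix values of arbitrarily small normalized rank. To our knowledge, it was not known even which polynomials have a shift operator among their values.

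Our main result identifies the counterpart of a proper power. Let the ground field $K$ be algebraically closed and let $\dim V=\aleph_0$. Call $f$ \emph{composite} if $f=p(g)$ with $p\in K[t]$ of degree at least two. Let $\Sigma(f)$ be the set of all $\lambda\in K$ such that every irreducible factor of $f-\lambda$ is repeated, in the sense of \S2.2. If $f$ is nonconstant and not composite, then $\Sigma(f)$ is finite by Vol\v ci\v c's free Bertini theorem \cite{Volcic}, and we prove that
\begin{equation}\label{eq:main}
 \left.\begin{array}{l}T\in\End(V)\text{ is not algebraic,}\\
 T-\lambda\text{ is invertible for all }\lambda\in\Sigma(f)\end{array}\right\}
 \quad\Longrightarrow\quad T\text{ is a value of }f.
\end{equation}
For composite $f$, this fails with any finite set in place of $\Sigma(f)$. As a consequence we determine, for every nonconstant polynomial, its non-algebraic values with spectrum outside a finite set.

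We do not obtain a complete list of the surjective polynomials. Operators whose spectrum meets $\Sigma(f)$ need not be values, and we do not decide which of them are. Algebraic operators are treated in Section 7. There they are shown to be values under additional hypotheses on $f$, and for general $f$ only in characteristic zero and up to finite rank.

To prove \eqref{eq:main}, we start with the module $R\otimes_{K[f]}V$ over the free algebra $R$, where $f$ acts on $V$ as $T$. It contains $V$ and has many other vectors. We identify these with vectors of $V$, one relation at a time, without creating any relation inside $V$. In the limit we obtain an $R$-module structure on $V$ itself.

Section 2 collects the facts on factorization that we need, and Section 3 applies them to the polynomials $f-\lambda$. In Section 4 we introduce a class of submodules of $R\otimes_{K[f]}V$, and in Section 5 we show how to add one relation while staying in this class. Section 6 contains the main result, Theorem \ref{thm:main}. Section 7 deals with algebraic operators and surjectivity.

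\section{Preliminaries}
Throughout, $K$ is an algebraically closed field and $R=K\langle x_1,\dots,x_n\rangle$. We write $R_e$ for the space of polynomials of degree at most $e$. Leading words and leading coefficients refer to the degree-lexicographic order.

\subsection{Operators}
An operator $T\in\End(V)$ is a \emph{value} of $f\in R$ if $f(X)=T$ for some $X\in\End(V)^n$. Equivalently, $V$ has a left $R$-module structure in which $f$ acts as $T$. The set of values is closed under conjugation. The operator $T$ is \emph{algebraic} if $q(T)=0$ for some nonzero $q\in K[t]$. Its \emph{spectrum} consists of all $\lambda\in K$ for which $T-\lambda$ is not invertible.

\subsection{Factorization in free algebras}
An \emph{atom} is a nonconstant polynomial that is not a product of two nonconstant ones. Nonzero $a,b\in R$ are \emph{similar} if $R/aR\cong R/bR$. Equivalently, the matrices $\operatorname{diag}(a,1)$ and $\operatorname{diag}(b,1)$ differ by left and right factors from $\mathrm{GL}_2(R)$ \cite[Section 0.5]{Cohn}. So if $a$ acts injectively or bijectively on a module, then so does every polynomial similar to $a$. We use the following known facts.
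\begin{enumerate}[(F1)]
\item If $aR\cap bR\neq0$, then $aR+bR$ and $aR\cap bR$ are principal right ideals \cite[Theorem 2.3.7 and Corollary 2.5.2]{Cohn}.
\item Factorization into atoms is unique up to order and similarity, and similar polynomials have the same atoms in this sense \cite[Section 3.2]{Cohn}.
\item Up to scalars, only finitely many polynomials are similar to a given one (Bergman; see \cite[Proposition 2.1]{Volcic}).
\item If $h$ is an atom, then $\End_R(R/hR)=K$ \cite[Section 4.6]{Cohn}.
\item Up to scalars, a nonzero polynomial has only finitely many left factors \cite{BHL}.
\item If $f$ is nonconstant and not composite, then $f-\lambda$ is an atom for all but finitely many $\lambda\in K$ \cite[Theorem 3.2]{Volcic}.
\end{enumerate}
For (F5), one can also note that multiplication $\mathbb P(R_i)\times\mathbb P(R_j)\to\mathbb P(R_{i+j})$ is a morphism pulling $\mathcal O(1)$ back to an ample bundle, so its fibres are finite. If $f$ is composite, then no $f-\lambda$ is an atom, because $K$ is algebraically closed.

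An atom $h$ \emph{occurs $j$ times} in $a\ne0$ if exactly $j$ factors of an atomic factorization of $a$ are similar to $h$. For nonconstant $f$ we set
\[
 \Sigma(f)=\{\lambda\in K\mid\text{no atom occurs exactly once in }f-\lambda\}.
\]

\section{Some results on the factors of $f-\lambda$}
Part (iii) of the first lemma is a form of the distributivity of factor lattices in free algebras, due to Bergman and Cohn \cite[Chapter 4]{Cohn}.

\begin{lemma}\label{lem:atom}
Let $h$ be an atom, let $0\ne p\in R$, and suppose that $a\notin hR$ and $ap\in hR$.
\begin{enumerate}[(i)]
\item We have $\{y\in R\mid ay\in hR\}=h'R$ for an atom $h'$ similar to $h$. In particular, $h'$ is a left factor of $p$.
\item If $M$ is a left $R$-module, $z\in M$ and $az\in hM$, then $z\in h'M$.
\item Every $a'\in R$ with $a'p\in hR$ lies in $Ka+hR$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F1), $aR+hR$ is generated by a common left factor of $a$ and $h$, which must be a unit. Also $aR\cap hR=ah'R$ for some $h'\neq0$. Hence left multiplication by $a$ induces an isomorphism $R/h'R\to R/hR$. This proves (i).

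Write $ah'=he$. The maps $y\mapsto(h'y,-ey)$ and $(y,y')\mapsto ay+hy'$ form an exact sequence $0\to R\to R^2\to R\to0$ of right modules. It splits, so it remains exact after tensoring with $M$. This proves (ii).

Let $H=\{a'+hR\mid a'p\in hR\}$. By (i), each nonzero element of $H$ determines a right ideal $h''R$ with $h''$ a left factor of $p$, and it is the image of $1$ under an isomorphism $R/h''R\to R/hR$. Two elements that determine the same right ideal are proportional by (F4). By (F5), $H$ contains only finitely many lines. Since $K$ is infinite, $\dim H=1$.
\end{proof}

In particular, $p$ has a left factor similar to $h$ if and only if $\Hom_R(R/pR,R/hR)\neq0$.

From now on $f$ is nonconstant and $P=K[f]$. If $f-\lambda=kl$ with $k$ an atom, we call $g=\lambda+lk$ a \emph{rotation} of $f$ at $\lambda$. Then $fk=kg$ and $lf=gl$. For $\mu\ne\lambda$, left multiplication by $k$ and by $(\mu-\lambda)^{-1}l$ induces mutually inverse maps between $R/(g-\mu)R$ and $R/(f-\mu)R$. Thus $f-\mu$ and $g-\mu$ are similar. It follows that for every $\mu\in K$, including $\lambda$, each atom occurs equally often in $f-\mu$ and in $g-\mu$.

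The use of (F3) in part (iii) below follows the proof of the free Bertini theorem in \cite{Volcic}.

\begin{lemma}\label{lem:rotation}
Let $\mathcal C$ be the set of left factors of nonzero elements of $P$.
\begin{enumerate}[(i)]
\item If $\lambda\ne\mu$, then no atom occurs in both $f-\lambda$ and $f-\mu$.
\item If $c\in\mathcal C$, then $fc=cf_c$ for a polynomial $f_c$ obtained from $f$ by a sequence of rotations.
\item Suppose that $f$ is not composite. Let $c_1,c_2,\ldots\in\mathcal C$ have strictly increasing degrees and satisfy $c_{j+1}\in c_jR$. Then for every $N$ there are $j$ and $p\in K[t]$ with $\deg p\ge N$ and $c_j\in p(f)R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $h$ occurs in both. After rotations at $\lambda$, we may assume that $f-\lambda$ has a left factor similar to $h$. This property depends only on the similarity class of $f-\lambda$, so it survives rotations at $\mu$. Using these, we may assume that $f-\mu$ has it too. Then there are $a,a'\notin hR$ with $a(f-\lambda)\in hR$ and $a'(f-\mu)\in hR$. Their classes in $R/hR$ are eigenvectors for right multiplication by $f$ with different eigenvalues, so they are independent. Both are killed by $(f-\lambda)(f-\mu)$, contrary to Lemma \ref{lem:atom}(iii).

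(ii) We use induction on $\deg c$, the constant case being trivial. Write $c=kc'$ with $k$ an atom, and $0\neq q(f)=cb$. The classes of $1$ and $f$ in $R/kR$ are both killed by $q(f)$. By Lemma \ref{lem:atom}(iii), $f-\lambda\in kR$ for some $\lambda$. Let $g$ be the corresponding rotation. Then $kq(g)=q(f)k$, so $q(g)=c'bk$. Now apply the induction hypothesis to $g$ and $c'$.

(iii) Choose $\mu$ such that $f-\mu$ is an atom. A rotation at $\mu$ does not change such a polynomial, so every $f_{c_j}-\mu$ is similar to $f-\mu$. Moreover, $fc_j=c_jf_{c_j}$ shows that $f_{c_j}$ and $f$ have the same leading coefficient. By (F3), one polynomial $g$ equals $f_{c_j}$ for infinitely many $j$. Let $i$ be the first such index, and write $c_j=c_ia_j$ for the others. Then $a_j$ commutes with $g$.

If $a$ commutes with $g$, then Lemma \ref{lem:atom}(iii), applied with $h=p=g-\mu$, gives $a=\alpha+(g-\mu)a'$ with $\alpha\in K$. Here $a'$ commutes with $g$, so induction on the degree yields $a\in K[g]$. Hence $a_j=p_j(g)$ and $c_j=p_j(f)c_i$, and the degrees of the $p_j$ are unbounded.
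\end{proof}

Suppose that $f$ is not composite, and put $\Sigma=\Sigma(f)$. For each $\lambda\notin\Sigma$ choose an atom that occurs exactly once in $f-\lambda$. The atoms similar to a chosen one are called \emph{marked}. All other atoms that occur in some $f-\mu$ are called \emph{unmarked}. A nonzero polynomial is \emph{unmarked} if only unmarked atoms occur in it; this includes the nonzero constants.

By Lemma \ref{lem:rotation}(i), $f-\lambda$ is unmarked if $\lambda\in\Sigma$, and otherwise each of its atomic factorizations has exactly one marked factor. By (F6), the unmarked atoms form finitely many similarity classes. A polynomial obtained from $f$ by rotations is again not composite and has the same set $\Sigma$, and we use the same marking for it. We call $f$ \emph{normalized} if, for $\lambda\notin\Sigma$, no unmarked atom is a left factor of $f-\lambda$.

\begin{lemma}\label{lem:normalize}
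If $f$ is not composite, then $fc=cg$ for an unmarked polynomial $c$ and a normalized polynomial $g$ obtained from $f$ by rotations.
\end{lemma}
\begin{proof}
As long as the current polynomial is not normalized, rotate it at some $\lambda_j\notin\Sigma$ using an unmarked atom $k_j$. Let $l_j$ be the complementary factor and put $c_j=k_1\cdots k_j$. By induction, the $j$th polynomial is $f_{c_j}$ and $c_jl_j\cdots l_1=(f-\lambda_1)\cdots(f-\lambda_j)$.

If the process did not stop, then some $c_j$ would have a left factor $f-\lambda$ by Lemma \ref{lem:rotation}(iii). By Lemma \ref{lem:rotation}(i), $\lambda$ would be one of the $\lambda_i$. So a marked atom would occur in $c_j$, which is impossible.
\end{proof}

\section{Quotients of the induced module}
In this section and the next, $f$ has degree $m\geq 1$, is not composite and is normalized. For $\lambda\notin\Sigma$ we can therefore write
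\[
 f-\lambda=h_\lambda l_\lambda
\]
with $h_\lambda$ a marked atom and $l_\lambda$ unmarked. If $f-\lambda$ is an atom, we take $l_\lambda=1$. Put $\sigma=\prod_{\lambda\in\Sigma}(f-\lambda)\in P$.

Let $V$ be a vector space of any dimension, and let $T\in\End(V)$ have spectrum disjoint from $\Sigma$. We regard $V$ as a $P$-module on which $f$ acts as $T$. Then $\sigma$ acts bijectively on $V$.

\subsection{Degrees}
Let $w$ be the leading word of $f$, and let $B$ be the set of words that do not end in $w$. Every word is uniquely of the form $\beta w^j$ with $\beta\in B$ and $j\geq0$. Hence the polynomials $\beta f^j$ of degree at most $e$ form a basis of $R_e$, and $R=\bigoplus_{\beta\in B}\beta P$. Set
\[
 F=R\otimes_PV=\bigoplus_{\beta\in B}\beta\otimes V,\qquad
 F_e=R_eV=\bigoplus_{\beta\in B,\ |\beta|\le e}\beta\otimes V,
\]
where we identify $V$ with $F_0$. If $\beta\in B$ has length at least $m$, then every $x_i\beta$ lies in $B$. Therefore, for $e\ge m$ and $z_1,\dots,z_n\in F_e$,
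\begin{equation}\label{eq:free}
 \sum_ix_iz_i\in F_e\quad\Longrightarrow\quad z_1,\dots,z_n\in F_{e-1}.
\end{equation}
For a quotient $M$ of $F$, let $M_e$ be the image of $F_e$. The \emph{degree} of $z\in M$ is the least $e\ge0$ with $z\in M_e$. The next lemma is a variant of Cohn's weak algorithm \cite[Chapter 2]{Cohn}.

\begin{lemma}\label{lem:degree}
Let $d\ge m$, and let $Z\subseteq F_d$ be a subspace with $R_1Z\cap F_d=Z$. Then $RZ\cap F_{d+j}=R_jZ$ for all $j\ge0$. In $M=F/RZ$ we have $\deg(az)=\deg a+\deg z$ whenever $a\ne0$ and $\deg z\ge d$.
\end{lemma}
\begin{proof}
Put $Z_j=R_jZ$. We show by induction that $Z_{j+1}\cap F_{d+j}=Z_j$. For $j=0$ this is the hypothesis. Let $j\ge1$, and suppose that $z+\sum x_iz_i\in F_{d+j}$ with $z,z_i\in Z_j$. By \eqref{eq:free}, $z_i\in Z_j\cap F_{d+j-1}=Z_{j-1}$, so the sum lies in $Z_j$. The first assertion follows, since $RZ=\bigcup_jZ_j$.

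Let $e\ge d$ and $z_i\in F_e$, and suppose that $\sum x_iz_i\in F_e+RZ$. By the first assertion, this sum lies in $F_e+Z_{e+1-d}=F_e+\sum x_iZ_{e-d}$. So $z_i\in F_{e-1}+Z_{e-d}$ by \eqref{eq:free}. Thus \eqref{eq:free} also holds in $M$ for $e\ge d$. The degree formula follows by induction on $\deg a$, on writing $a=\alpha+\sum x_ia_i$.
\end{proof}

\subsection{Admissible submodules}
Let $U$ be a submodule of $F$ and put $M=F/U$. We call $U$ \emph{admissible} if the following hold.
\begin{enumerate}[({A}1)]
\item $U$ is finitely generated, and $U\cap F_e$ is finite-dimensional for every $e$.
\item $U\cap V=0$, so that we may regard $V$ as a subspace of $M$.
\item Every unmarked atom acts injectively on $M$.
\item If $\lambda\notin\Sigma$, $y\in M$ and $h_\lambda y\in V$, then $y\in l_\lambda V$.
\end{enumerate}
In this case \emph{$M/V$ is a torsion-free $P$-module}. Indeed, suppose that $(f-\lambda)y\in V$. If $\lambda\in\Sigma$, then $(f-\lambda)y\in(f-\lambda)V$. If $\lambda\notin\Sigma$, then $l_\lambda y\in l_\lambda V$ by (A4). In both cases (A3) gives $y\in V$.

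An integer $d\ge m$ is a \emph{bound} for $U$ if $U\cap F_d$ generates $U$. Lemma \ref{lem:degree} then applies with $Z=U\cap F_d$.

\begin{lemma}\label{lem:start}
\begin{enumerate}[(i)]
\item Let $\lambda\notin\Sigma$. Then $h_\lambda R+P=h_\lambda R+K$, and the right $P$-module $R/(h_\lambda R+P)$ is torsion-free.
\item Let $k$ be an unmarked atom. Then every torsion element of the right $P$-module $R/kR$ is killed by a power of $\sigma$.
\item The zero submodule of $F$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The equality holds because $f-\lambda\in h_\lambda R$. Suppose that $aq(f)\in h_\lambda R+K$ with $q\neq0$. Then the classes of $a$ and $1$ in $R/h_\lambda R$ are both killed by $q(f)(f-\lambda)$. Hence $a\in K+h_\lambda R$ by Lemma \ref{lem:atom}(iii).

(ii) Since $f$ is normalized, Lemma \ref{lem:atom}(i) shows that right multiplication by $f-\mu$ is injective on $R/kR$ for every $\mu\notin\Sigma$.

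(iii) Conditions (A1) and (A2) are trivial. Let $k$ be an unmarked atom. Since $R$ is a free right $P$-module, the kernel of $k$ on $F$ is $\Tor_1^P(R/kR,V)$. As $\sigma$ is bijective on $V$, we may compute this after inverting $\sigma$. By (ii), $R/kR$ then becomes torsion-free and hence flat. This proves (A3).

Let $\lambda\notin\Sigma$. If $h_\lambda a=p(f)$, then $p(\lambda)\in h_\lambda R$, so $p(\lambda)=0$ and $a\in l_\lambda P$. Hence left multiplications give an exact sequence of right $P$-modules
\[
 0\longrightarrow P\xrightarrow{\ l_\lambda\ }R\xrightarrow{\ h_\lambda\ }R/P\longrightarrow R/(h_\lambda R+P)\longrightarrow0.
\]
All its terms are flat, the last one by (i). So it remains exact after tensoring with $V$. Exactness at $F$ is (A4).
\end{proof}

\begin{lemma}\label{lem:growth}
Let $U$ be admissible, $M=F/U$ and $e\ge0$. There is an integer $N$ such that every $z\in M$ with $z,fz,\dots,f^Nz\in M_e$ lies in $V$.
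\end{lemma}
\begin{proof}
First let $U=0$. Let $\beta_1,\dots,\beta_r$ be the nonempty words in $B$ of length at most $e$, and write $f^j\beta_i=\sum_{\gamma\in B}\gamma\,p^j_{\gamma i}(f)$. For $z=v+\sum\beta_i\otimes v_i$ with $v,v_i\in V$, the condition $f^jz\in F_e$ means that
\[
 \sum_ip^j_{\gamma i}(T)v_i=0\qquad\text{whenever }|\gamma|>e.
\]
Let $W\subseteq K[t]^r$ be the submodule generated by the rows $(p^j_{\gamma i})_i$ with $j\ge0$ and $|\gamma|>e$. It does not depend on $V$, and it is generated by the rows with $j\le N_0$ for some $N_0$. The solutions $(v_i)$ of the equations with $j\le N_0$ therefore satisfy all the equations, and they form the space $\Hom_{K[t]}(K[t]^r/W,V)$.

Apply this for a moment to the one-dimensional space with operator $\mu\notin\Sigma$. A solution gives an element $z$ with $Pz$ finite-dimensional. Since $F/V$ is torsion-free, the solution is zero. So the finitely generated module $K[t]^r/W$ has no quotient $K[t]/(t-\mu)$ with $\mu\notin\Sigma$. It is therefore killed by a power of $\prod_{\lambda\in\Sigma}(t-\lambda)$. Hence it has no nonzero homomorphism to the given $V$, and $N_0$ has the required property.

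For general $U$, put $s=\dim(U\cap F_{e+m})$ and $N=(s+1)N_0$. Given $z$ as in the statement, choose $z_i\in F_e$ representing $f^iz$ for $0\le i\le N$. The elements $y_i=fz_i-z_{i+1}$ lie in $U\cap F_{e+m}$. So there are scalars $\alpha_0,\dots,\alpha_{sN_0}$, not all zero, with $\sum_i\alpha_iy_{i+j}=0$ for $0\le j<N_0$. For $z'=\sum\alpha_iz_i$ we get $f^jz'=\sum_i\alpha_iz_{i+j}\in F_e$ for $0\le j\le N_0$. Hence $z'\in V$, that is, $\sum\alpha_if^iz\in V$. Since $M/V$ is torsion-free, $z\in V$.
\end{proof}

\section{Enlarging an admissible submodule}
\begin{proposition}\label{prop:step}
Suppose that $T$ is not algebraic. Let $U$ be admissible and $u\in F$. Then there is an admissible submodule $U'\supseteq U$ with $u\in U'+V$.
\end{proposition}
\begin{proof}
Put $M=F/U$ and let $d$ be a bound for $U$. We write $u$ also for its image in $M$, and we may assume that this image is not in $V$. We first divide $u$ as far as possible. We then prove the proposition when $V$ has infinite rank over $P$, and finally reduce to that case.

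\medskip
\noindent\textbf{Step 1. Dividing $u$}\par\nopagebreak\smallskip
\noindent
Consider the triples $(c,b,z)\in R\times R\times M$ such that
\begin{equation}\label{eq:triple}
 0\ne cb\in P,\qquad b\text{ is unmarked},\qquad cz\in u+V.
\end{equation}
One of them is $(1,1,u)$. We claim that some such triple satisfies the following for all $a\in R$.
\begin{enumerate}[(D1)]
\item If $k$ is an unmarked atom, $ab\sigma^j\in kR$ for some $j\ge0$, and $az\in kM$, then $a\in kR$.
\item If $\lambda\notin\Sigma$ and $ab\in1+h_\lambda R$, then $az\notin h_\lambda M+V$.
\end{enumerate}

Suppose that (D1) fails for $(c,b,z)$. By Lemma \ref{lem:atom}(i) and (ii), $b\sigma^j=k'b'$ and $z=k'z'$ for an atom $k'$. Then $(ck',b',z')$ satisfies \eqref{eq:triple}.

Suppose that (D2) fails, say $ab\in1+h_\lambda R$ and $az\in h_\lambda M+v_0$ with $v_0\in V$. Then
\[
 a\notin h_\lambda R,\qquad ab(f-\lambda)\in h_\lambda R,\qquad a(z-bv_0)\in h_\lambda M.
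\]
By Lemma \ref{lem:atom}, $b(f-\lambda)=h'b'$ and $z-bv_0=h'z'$ for an atom $h'$ similar to $h_\lambda$. By (F2), $b'$ is unmarked. Also $ch'z'=cz-cbv_0\in u+V$. So $(ch',b',z')$ satisfies \eqref{eq:triple}.

If the claim were false, we could repeat these replacements indefinitely. Let $N$ be given by Lemma \ref{lem:growth} for $e=\max(d,\deg u)$. By Lemma \ref{lem:rotation}(iii), we would obtain $p(f)y\in u+V$ for some $y\in M$ and some monic $p$ with $\deg p\ge N$. Apply the linear factors of $p(f)$ to $y$ one after another. By Lemma \ref{lem:degree}, if $y$ or one of the resulting elements had degree greater than $e$, then so would $p(f)y$. Hence they all lie in $M_e$. Their span contains $y,fy,\dots,f^Ny$, so $y\in V$ and $u\in V$. This contradiction proves the claim.

\medskip
\noindent\textbf{Step 2. The case of infinite rank}\par\nopagebreak\smallskip
\noindent
Suppose that $K(f)\otimes_PV$ is infinite-dimensional over the fraction field $K(f)$ of $P$. Let $(c,b,z)$ satisfy \eqref{eq:triple}, (D1) and (D2). Choose a finite subset of $V$ such that the submodule of $F$ generated by it contains $U$ and a preimage of $z$. There are a $P$-linear map $\theta:V\to K(f)$ vanishing on this subset and a vector $v\in V$ with $\theta(v)=1$. The map $1\otimes\theta$ induces an $R$-linear map
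\[
 \pi:M\longrightarrow\widehat R:=R\otimes_PK(f)=\bigoplus_{\beta\in B}\beta K(f).
\]
We regard $R$ and $K(f)$ as subspaces of $\widehat R$. Every element of $\widehat R$ is moved into $R$ by right multiplication with some nonzero element of $P$. Set
\[
 r=z-bv\in M,
\]
so that $\pi(r)=-b$. Let $U'$ be the preimage of $Rr$ in $F$. Since $cr\in u+V$, we have $u\in U'+V$. We now verify that $U'$ is admissible.

\smallskip
\noindent\emph{Condition} (A3). Suppose that $ky=ar$ with $k$ an unmarked atom, $y\in M$ and $a\in R$. Applying $\pi$ gives $ab\in k\widehat R$, so the class of $ab$ in $R/kR$ is torsion. By Lemma \ref{lem:start}(ii), $ab\sigma^j\in kR$ for some $j$. Since $v\in\sigma^jV$, it follows that $abv\in kM$, and hence $az=ar+abv\in kM$. By (D1), $a=ka_1$ for some $a_1$. As $k$ is injective on $M$, we get $y=a_1r$.

\smallskip
\noindent\emph{Condition} (A4). Suppose that $h_\lambda y=ar+v'$ with $\lambda\notin\Sigma$ and $v'\in V$. Applying $\pi$ gives $ab\in h_\lambda\widehat R+K(f)$. By Lemma \ref{lem:start}(i), $ab\in\alpha+h_\lambda R$ for some $\alpha\in K$. Hence $az=ar+abv\in h_\lambda M+V$. If $\alpha\neq0$, then $\alpha^{-1}a$ would violate (D2). So $ab\in h_\lambda R$. Since $b$ is unmarked, Lemma \ref{lem:atom}(i) gives $a=h_\lambda a_1$ for some $a_1$. Then $h_\lambda(y-a_1r)\in V$, and (A4) for $U$ yields $y\in l_\lambda V+Rr$.

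\smallskip
\noindent\emph{Condition} (A2). If $ar\in V$, then the preceding argument with $y=0$ shows that $a\in h_\lambda R$ for every $\lambda\notin\Sigma$. These are infinitely many pairwise non-similar left factors, so $a=0$ by (F5).

\smallskip
\noindent\emph{Condition} (A1). Clearly $U'$ is finitely generated. It suffices to show that $A_e=\{a\in R\mid ar\in M_e\}$ is finite-dimensional for every $e$. Put
\[
 C=\bigoplus_{\beta\in B,\ |\beta|\le e}\beta P,\qquad A=\{a\in R\mid ab\in C\}.
\]
If $a\in A_e$, then $ab=-\pi(ar)\in R\cap\pi(M_e)\subseteq C$. Thus $a\in A$ and $abv\in M_e$, and consequently $az\in M_e$.

Let $g=f_c$. From $cgb=fcb=cbf$ we get $gb=bf$. So $A$ is a right $K[g]$-module, and $a\mapsto ab$ embeds it in $C$, with $g$ corresponding to $f$. In particular, $A$ is finitely generated over $K[g]$. The elements $cg^jz=f^jcz\in f^ju+V$ have unbounded degrees by Lemma \ref{lem:growth}. Hence $\deg(g^jz)\ge d$ for some $j$. If $a'g^j\in A_e$, then $a'g^jz\in M_e$, so $a'\in R_e$ by Lemma \ref{lem:degree}. Thus $A_e\cap Ag^j$ is finite-dimensional. Since $Ag^j$ has finite codimension in $A$, so is $A_e$.

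\medskip
\noindent\textbf{Step 3. The general case}\par\nopagebreak\smallskip
\noindent
We first express admissibility by finitely many conditions. Choose representatives of the similarity classes of unmarked atoms among the factors of the polynomials $f-\lambda$. For a finite-dimensional subspace $Z\subseteq F_d$, where $d\geq m$, consider the following.
\begin{enumerate}[(C1)]
\item $R_1Z\cap F_d=Z$.
\item $Z\cap V=0$.
\item If $k$ is one of the representatives, $y\in F_d$ and $ky\in R_mZ$, then $y\in Z$.
\item If $\lambda\notin\Sigma$, $y\in F_d$ and $h_\lambda y\in V+R_mZ$, then $y\in l_\lambda V+Z$.
\end{enumerate}
Assume (C1). By Lemma \ref{lem:degree}, $RZ$ satisfies (A1), and no nonzero polynomial maps an element of $F/RZ$ of degree at least $d$ into the image of $V$. Also $RZ\cap F_d=Z$, $RZ\cap F_{d+m}=R_mZ$ and $l_\lambda V\subseteq F_d$. Hence $RZ$ is admissible if and only if (C2)--(C4) hold.

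Each $F_e$ is a finite power of $V$, and each map $x_i:F_e\to F_{e+1}$ is given by a fixed matrix of polynomials in $T$. For all but finitely many $\lambda$ we have $h_\lambda=f-\lambda$ and $l_\lambda=1$. So, for fixed $d$ and $s$, the statement that $s$ elements of $F_d$ span a subspace satisfying (C1)--(C4) is a first-order statement about the two-sorted structure $(K,V,T)$, with parameters from $K$.

Let $(K^*,V^*,T^*)$ be an ultrapower of this structure with respect to a nonprincipal ultrafilter on $\mathbb N$. The field $K^*$ is algebraically closed. By \L o\'s's theorem, atoms of $R$ remain atoms over $K^*$, and $f-\lambda$ is an atom for every $\lambda\in K^*\setminus K$. The space $\Hom_R(R/pR,R/hR)$ is the kernel of right multiplication by $p$ on $R/hR$, so it commutes with extension of scalars. By the observation after Lemma \ref{lem:atom}, similarity of atoms and the normalization of $f$ are unchanged. Thus the assumptions of Section 4 hold over $K^*$, with the same $\Sigma$ and the same representatives of unmarked atoms.

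Since $T$ is not algebraic, for every $L$ there is $v_L\in V$ such that $v_L,Tv_L,\dots,T^{L^2}v_L$ are linearly independent. This is a well-known lemma of Kaplansky: otherwise a vector whose minimal polynomial has maximal degree would supply a polynomial annihilating $V$. The classes of the sequences $(T^{iL}v_L)_L$, for $i=0,1,2,\dots$, are linearly independent over $K^*[t]$. So Step 2 applies to $V^*$.

The $K^*$-span of $Z=U\cap F_d$ satisfies (C1)--(C4), and hence generates an admissible submodule over $K^*$. Enlarge this submodule by Step 2, and let $d'\geq d$ be a bound for the result such that $u\in F_{d'}$. Over $K^*$ we obtain a subspace $Z'$ of $F_{d'}$, of some finite dimension $s'$, that satisfies (C1)--(C4) for $d'$, contains $Z$, and has $u\in Z'+V^*$. For these fixed $d'$ and $s'$, the existence of such a subspace is a first-order statement with parameters from $K$ and $V$. By \L o\'s's theorem, such a subspace $Z'$ also exists over $K$. Then $U'=RZ'$ has the required properties.
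\end{proof}

\section{The main theorem}
For the rest of the paper, $V$ has countably infinite dimension.

\begin{theorem}\label{thm:main}
For a nonconstant $f\in R$ the following are equivalent.
\begin{enumerate}[(T1)]
\item $f$ is not composite.
\item $\Sigma(f)$ is finite, and every non-algebraic $T\in\End(V)$ with spectrum disjoint from $\Sigma(f)$ is a value of $f$.
\item There is a nonzero $q\in K[t]$ such that every non-algebraic $T\in\End(V)$ with $q(T)$ invertible is a value of $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (T1). Then $\Sigma=\Sigma(f)$ is finite by (F6). Let $T$ be as in (T2), and choose a marking.

Suppose first that $f$ is normalized. The module $F$ is spanned by a sequence $u_1,u_2,\dots$. By Lemma \ref{lem:start}(iii) and Proposition \ref{prop:step}, there are admissible submodules $0=U_0\subseteq U_1\subseteq\cdots$ with $u_j\in U_j+V$. Their union $U$ satisfies $U\cap V=0$ and $U+V=F$. So $V\to F/U$ is an isomorphism of $P$-modules. Transporting the action of $R$ to $V$ gives $X\in\End(V)^n$ with $f(X)=T$.

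We claim that $k(X)$ is invertible for every unmarked atom $k$. Conditions (A3) and (A4) pass from the $U_j$ to $U$. So $k(X)$ is injective, and $l_\lambda(X)$ is surjective for $\lambda\notin\Sigma$. For $\lambda\in\Sigma$, the operator $f(X)-\lambda$ is surjective by assumption. If a product of injective operators is surjective, then all its factors are bijective. Every unmarked atom is similar to a factor of one of these products, so the claim follows.

For general $f$, write $fc=cg$ as in Lemma \ref{lem:normalize}. By the above there is $X$ such that $g(X)=T$ and $c(X)$ is invertible. Then $f(X)=c(X)Tc(X)^{-1}$, so $T$ is a value of $f$. This proves (T2).

Clearly (T2) implies (T3). Finally, assume (T3). Identify $V$ with $K[t,q^{-1}]$ and let $T$ be multiplication by $t$. Then $T=f(X)$ for some $X$. If $f=p(g)$, then $g(X)$ commutes with $T$, so it is multiplication by some $s\in K[t,q^{-1}]$. The equation $p(s)=t$ in $K(t)$ forces $\deg p=1$. This proves (T1).
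\end{proof}

Every nonconstant polynomial can be written as $p(g)$ with $g$ not composite, where $p$ may be linear. Outside finitely many spectral conditions, its non-algebraic values depend only on $p$.

\begin{corollary}\label{cor:general}
Let $f=p(g)$ be nonconstant, with $g$ not composite. Let $T\in\End(V)$ be non-algebraic, with spectrum disjoint from the finite set $p(\Sigma(g))$. Then $T$ is a value of $f$ if and only if $T=p(S)$ for some $S\in\End(V)$.
\end{corollary}
\begin{proof}
Necessity is clear. If $T=p(S)$, then $S$ is not algebraic. For $\lambda\in\Sigma(g)$, the operator $S-\lambda$ divides the invertible operator $T-p(\lambda)$ in $K[S]$, so it is invertible. Hence $S$ is a value of $g$.
\end{proof}

\begin{remark}
The spectral condition cannot be omitted. The polynomial $f=x^2y^2x^2$ is not composite, since its leading word is not a proper power. Suppose that $X^2Y^2X^2$ is multiplication by $t$ on $K[t]$. Then $X$ is injective and its image has finite codimension, so $X$ is invertible modulo the operators of finite rank. Hence the same holds for $Y^2$ and for $Y$. Additivity of the Fredholm index now gives $4\ind X+2\ind Y=-1$, which is impossible.
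\end{remark}

\section{Algebraic operators and surjectivity}
Let $f^{\ab}$ be the image of $f$ in the commutative polynomial ring. We call $\lambda\in K$ \emph{smoothly attained} if $f^{\ab}(a)=\lambda$ at some point $a\in K^n$ where the gradient of $f^{\ab}$ is nonzero.

We shall use the following theorem of Makar-Limanov \cite{ML}; see also \cite{Kolesnikov}. If $K$ has characteristic zero, then there is a noncommutative division $K$-algebra $D$, with centre $C$, such that every element of the free product $D*_CC[z]$ that does not lie in $D$ has a root in $D$.

\begin{proposition}\label{prop:algebraic}
Let $f$ be nonconstant and let $T\in\End(V)$ be algebraic.
\begin{enumerate}[(i)]
\item If every eigenvalue of $T$ is smoothly attained, then $T$ is a value of $f$.
\item Suppose that $K$ has characteristic zero. If every Jordan block of $T$ occurs infinitely often, then $T$ is a value of $f$. In any case, $T$ differs from a value of $f$ by an operator of finite rank.
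\end{enumerate}
\end{proposition}
\begin{proof}
(i) The algebra $K[T]$ is a finite product of rings $K[t]/(t-\lambda)^k$. In each of them the equation $f^{\ab}(X)=t$ has a solution by Hensel's lemma.

(ii) For noncentral $a\in D$, the equation $az-za=1$ has a solution. By a trace argument, $D$ is therefore infinite-dimensional over $C$. If $a_1,\dots,a_n\in D$ are linearly independent over $C$, then $y_i\mapsto za_iz$ embeds $D*_CC\langle y_1,\dots,y_n\rangle$ in $D*_CC[z]$. Hence every element of the former ring that does not lie in $D$ has a root in $D^n$.

Fix $\lambda\in K$ and choose $d_0\in D^n$ with $f(d_0)=\lambda$. We apply the Newton--Puiseux method. Expand in homogeneous components
\[
 f(d_0+y)=\lambda+\Lambda_j(y)+\Lambda_{j+1}(y)+\cdots,\qquad j\geq1,\quad\Lambda_j\ne0,
\]
and choose $d_1\in D^n$ with $\Lambda_j(d_1)=1$. Let $L(y)$ be the linear part of $\Lambda_j(d_1+y)$. Then $L(d_1)=j\ne0$, so $L:D^n\to D$ is surjective. Let $s$ be a central variable and put $X=\sum_{i\geq0}d_is^i$. For $i\ge2$, the coefficient of $s^{j+i-1}$ in $f(X)$ is $L(d_i)$ plus terms that involve only $d_0,\dots,d_{i-1}$. So we can choose $d_2,d_3,\dots$ with $f(X)=\lambda+s^j$ in $D[[s]]$.

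For $k\ge1$, the resulting $R$-module $D[[s]]/(s^{jk})$ is free of infinite rank over $P/(f-\lambda)^kP$. Any countably infinite subset of a basis can be enlarged to a countable subset that spans an $R$-submodule over this ring. Hence the direct sum of $\aleph_0$ Jordan blocks of size $k$ with eigenvalue $\lambda$ is a value of $f$.

An algebraic operator is a direct sum of Jordan blocks of finitely many types. The types that occur only finitely often make up a finite-dimensional summand. Both assertions follow by taking direct sums, with $X=0$ on that summand.
\end{proof}

\begin{corollary}\label{cor:surjective}
Let $f$ be nonconstant.
\begin{enumerate}[(i)]
\item Suppose that every $\lambda\in K$ is smoothly attained. Then $f$ is surjective on $\End(V)$ if and only if $f$ is not composite.
\item Suppose that $K$ has characteristic zero and that $f^{\ab}$ is nonconstant. Then $f$ is not composite if and only if every operator with spectrum outside some fixed finite set is a value of $f$.
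\item Suppose that $K$ has characteristic zero, that $f$ is not composite and that $\Sigma(f)=\emptyset$. Then $f$ is surjective on the quotient of $\End(V)$ by the ideal of operators of finite rank. This applies in particular if every $f-\lambda$ is an atom.
\end{enumerate}
\end{corollary}
\begin{proof}
Taking determinants in the matrix description of similarity shows that similar polynomials have proportional commutative images. So if $\lambda\in\Sigma(f)$, then at least two factors of $f^{\ab}-\lambda$ vanish at each of its zeros, and $\lambda$ is not smoothly attained. Hence $\Sigma(f)=\emptyset$ in (i). In (ii), all but finitely many scalars are smoothly attained, by generic smoothness. All three assertions now follow from Theorem \ref{thm:main} and Proposition \ref{prop:algebraic}.
\end{proof}

Our last criterion also covers many polynomials with $f^{\ab}=0$. It is a linear version of Isbell's theorem on words in transformation monoids \cite{Isbell}. A word is \emph{unbordered} if none of its nonempty proper prefixes is also a suffix. The leading word of a nonzero multilinear polynomial or Lie polynomial is unbordered, so the criterion includes the theorem of Vitas for our space $V$.

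\begin{proposition}\label{prop:unbordered}
If $f$ is nonconstant and its leading word is unbordered, then $f$ is surjective on $\End(V)$.
\end{proposition}
\begin{proof}
We may assume that $f=w+f_0$, where $w$ is the leading word, $|w|\ge2$, and all words in $f_0$ are smaller than $w$. We may also assume that the variable $x_n$, with $n\geq2$, does not appear in $f$. Let $\mathcal N$ be the set of words not containing $w$, and let $\nu_e$ be the number of its words of length $e$. Since $x_n\mathcal N\subseteq\mathcal N$ and $x_1^{e+1}\in\mathcal N$, we have $\nu_{e+1}>\nu_e$.

Let $T\in\End(V)$. We construct subspaces $0=V_{-1}\subseteq V_0\subseteq V_1\subseteq\cdots$ with union $V$, such that $\dim V_e/V_{e-1}=\nu_e$ and $TV_e\subseteq V_{e+1}$. At each stage $\dim(V_e+TV_e)/V_e\le\nu_e<\nu_{e+1}$, so there is room to put the next vector of a fixed basis into $V_{e+1}$. Choose a basis $(v_u)_{u\in\mathcal N}$ such that the $v_u$ with $|u|\le e$ span $V_e$.

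For a letter $x$ and $u\in\mathcal N$, we define $xv_u$ by induction on the word $xu$, as a combination of vectors $v_y$ with $y\le xu$. If $xu\in\mathcal N$, put $xv_u=v_{xu}$. Otherwise $xu=wu'$ with $u'\in\mathcal N$, and we put
\[
 xv_u=Tv_{u'}-f_0v_{u'}.
\]
The right-hand side is already defined and involves only words smaller than $wu'$.

Write $w=xw'$. Since $w$ is unbordered, $w'u'\in\mathcal N$ for every $u'\in\mathcal N$. Hence $wv_{u'}=xv_{w'u'}=Tv_{u'}-f_0v_{u'}$, and $f$ acts as $T$.
\end{proof}

\begin{remark}
We do not know whether every non-composite $f$ with $\Sigma(f)=\emptyset$ is surjective on $\End(V)$. In characteristic zero, the only operators left undecided are the algebraic ones in which some Jordan block occurs a finite, nonzero number of times.
\end{remark}

\end{document}
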